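\documentclass[11pt]{amsart}

\usepackage[top=3cm,bottom=2.75cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HA}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\Sm}{\mathbb{S}^{d-1}}
\newcommand{\Mam}{\mathcal{M}(\Omega,\R^d)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\weakly}{\rightharpoonup}
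\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\mrs}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex
\vrule height 0.13ex depth 0pt width 1.3ex}}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}%
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title[Eigendamage: a short proof of the $\Gamma$-convergence]
{Eigendamage: a short proof of the $\Gamma$-convergence \\
to cohesive fracture in antiplane shear}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Auer-Volkmann, Beck and Schmidt have shown that their eigendamage energies, which depend on a scalar displacement and non-locally on an eigendeformation, $\Gamma$-converge to a cohesive fracture energy in every dimension. We give a short proof of this theorem under the same assumptions, using only textbook properties of $BV$-functions. The sharp lower bounds for the volume, Cantor and surface terms all follow from one inequality between measures, which comes from the product rule. For the upper bound we show that averaging over balls of radius $\eps^2$ gives a recovery sequence for every configuration of finite energy.
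\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of fracture initiated by Francfort and Marigo \cite{FM98}, a crack is the jump set of a displacement, and its cost competes with the stored elastic energy. In cohesive models, which go back to Barenblatt \cite{Bar62} among others, this cost depends on the opening of the crack. If it is linear for small openings, then many small cracks can imitate a diffuse strain. The energy therefore has a volume part of linear growth, a surface part and a Cantor part.

Such energies can be approximated by means of phase fields, as in \cite{AT90} for the brittle case and in \cite{ABSh99,CFI16} for the cohesive one. They can also be approximated by functionals of local averages of the gradient. The second method is due to Braides and Dal Maso \cite{BDM97}. It was carried over to linear growth by Lussardi and Vitali \cite{LV07a,LV07b}, see also \cite{LM13}.

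The eigenfracture scheme of \cite{SFO09} splits the strain into an elastic part and an eigendeformation, and only the latter is charged non-locally. Auer-Volkmann, Beck and Schmidt introduced a cohesive counterpart, the \emph{eigendamage model}. They determined its $\Gamma$-limit in dimension one in \cite{ABS21} and in all dimensions in \cite{ABS26}. If the elastic strain is required to vanish, one obtains functionals of the type studied in \cite{LV07b}, where the limiting surface density already appears.

The purpose of this note is to give a short proof of the main theorem of \cite{ABS26}. The original proof, which is the only one known to us, builds on \cite{LV07b}. Its lower bound requires a separate argument for each of the three terms. The surface term is treated by a fundamental estimate, a blow-up and a cell problem. The volume term is treated by a lattice construction in $SBV$ and a semicontinuity lemma, and the Cantor term by slicing and the results of \cite{ABS21}. The upper bound combines a construction for polyhedral cracks, the density theorem of \cite{CT99} and a relaxation theorem derived from \cite{BFM98}.

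Our proof needs none of these steps. Let $S_\eps$ be the set on which the non-local integrand is saturated. We convolve the characteristic function of its complement with a kernel $\eta$ lying below the averaging kernel of the model, and call the result $a_\eps$. Then we differentiate $a_\eps\psi(u_\eps)$, where $u_\eps$ is the displacement and $\psi$ is a bounded function with $|\psi'|\le 1$. In the limit this gives the inequality \eqref{eq:key}, in which $\eta$ and $\psi$ are still free. One choice of them gives the surface term with its exact density. Another gives the volume and Cantor terms together. The elastic strain enters linearly, so that its weak convergence, which is the main obstacle in \cite{ABS26}, causes no difficulty. For the upper bound we mollify the given configuration, bound its non-local energy by an integral against a fixed measure, and apply Fatou's lemma.

Several ingredients have precedents. Separating the region where a truncated potential is saturated is the idea of the line process in \cite{BZ87}, and it is also used in \cite{BDM97}. The function $a_\eps$ plays the role of the phase field in \cite{AT90,ABSh99}. Bounding the gradient of a convolution by a non-local energy is familiar from \cite{AB98}. The use of compositions $\psi(u)$ to tell the diffuse part of a derivative from its jump part is taken from the proofs of the $SBV$ compactness theorem by Ambrosio \cite{Amb95} and by Alberti and Mantegazza \cite{AM97}. The cylinder in Lemma~\ref{lem:kernel} is the one used in \cite[Lemma~6.8]{ABS26} to solve the cell problem. Finally, Gobbino \cite{Gob98} obtained the upper bound for another non-local functional from its pointwise behavior. No result from these papers is used below.

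\subsection*{Outline}
Section~\ref{sec:setting} contains the model and the statements, and Section~\ref{sec:prelim} lists the facts from \cite{AFP} on which we rely. In Section~\ref{sec:compactness} we construct the functions $a_\eps$ and note that they also give compactness. The two inequalities of the main theorem are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:minimal} deals with the energies minimized over the eigendeformation.

\section{Setting of the problem and main results}\label{sec:setting}

We fix $d\ge 1$, a bounded open set $\Omega\subset\R^d$ with Lipschitz boundary, and constants $c_0,K>0$. We put $f(t)\coloneqq c_0\min\{t,1\}$ for $t\ge0$. Both of the following functionals are defined on $L^1(\Omega)\times\Mam$, where $\Mam$ is the space of finite $\R^d$-valued Radon measures on $\Omega$. For $\eps>0$ let
\[
E_\eps(u,\gamma)\coloneqq\int_\Omega|\nabla u-g|^2\dd x
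+\frac1\eps\int_\Omega f\bigg(\eps\,\dashint_{B_\eps(x)\cap\Omega}|g|\dd y\bigg)\dd x
\]
if $u\in W^{1,1}(\Omega)$, $\norm{u}_{L^\infty}\le K$ and $\gamma=g\Ld$ with $g\in L^1(\Omega,\R^d)$ and $\nabla u-g\in L^2(\Omega,\R^d)$. Let
\[
E(u,\gamma)\coloneqq\int_\Omega|\nabla u-g|^2\dd x+c_0\int_\Omega|g|\dd x
+\int_{J_u}\theta([u])\dd\HA+c_0|D^cu|(\Omega)
\]
if $u\in BV(\Omega)$, $\norm{u}_{L^\infty}\le K$ and $\gamma=D^su+g\Ld$ with $g\in L^1(\Omega,\R^d)$ and $\nabla u-g\in L^2(\Omega,\R^d)$. In all other cases the functionals take the value $\infty$. The surface density is
\[
\theta(t)\coloneqq2\int_0^1f\Big(\frac{\omega_{d-1}}{\omega_d}(1-s^2)^{\frac{d-1}2}|t|\Big)\dd s,
\]
where $\omega_n$ is the volume of the unit ball of $\R^n$ and $\omega_0=1$.

We write $(u_\eps,\gamma_\eps)\to(u,\gamma)$ if $u_\eps\to u$ in $L^1(\Omega)$ and $\gamma_\eps\to\gamma$ in the flat norm, whose definition is recalled in Section~\ref{sec:prelim}.

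\begin{theorem}[{\cite[Theorem 2.1]{ABS26}}]\label{thm:main}
As $\eps\to0$, the functionals $E_\eps$ $\Gamma$-converge to $E$. That is, the following holds for each $(u,\gamma)\in L^1(\Omega)\times\Mam$.
\begin{enumerate}[font=\normalfont,label=(\roman*),ref=(\roman*)]
\item\label{main1} Whenever $(u_\eps,\gamma_\eps)\to(u,\gamma)$, one has $\liminf_{\eps\to0}E_\eps(u_\eps,\gamma_\eps)\ge E(u,\gamma)$.
\item\label{main2} There are $(u_\eps,\gamma_\eps)\to(u,\gamma)$ with $\limsup_{\eps\to0}E_\eps(u_\eps,\gamma_\eps)\le E(u,\gamma)$.
\end{enumerate}
\end{theorem}

We also recover the accompanying compactness result, see Theorem~\ref{thm:compact}, and with it the following statement on $\tilde E_\eps(u)\coloneqq\inf_\gamma E_\eps(u,\gamma)$ and $\tilde E(u)\coloneqq\inf_\gamma E(u,\gamma)$.

\begin{corollary}[{\cite[Corollary 2.2]{ABS26}}]\label{cor:min}
As $\eps\to0$, the functionals $\tilde E_\eps$ $\Gamma$-converge to $\tilde E$ with respect to the norm of $L^1(\Omega)$.
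\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection*{General notation}
Balls $B_r(x)$ are open, and $B_r\coloneqq B_r(0)$. We write $|A|=\Ld(A)$ and $\Omega_{\eps-}\coloneqq\{x\in\Omega\colon\dist(x,\partial\Omega)>\eps\}$. Let $\rho\coloneqq\omega_d^{-1}\chi_{B_1}$. By a \emph{kernel} we mean a function
\[
\eta\in BV(\R^d)\quad\text{with}\quad0\le\eta\le\rho .
\]
For a kernel we set $\eta_\eps\coloneqq\eps^{-d}\eta(\cdot/\eps)$ and $D_\xi\eta\coloneqq D\eta\cdot\xi$ for $\xi\in\Sm$.

\subsection*{Functions of bounded variation}
Besides the compactness theorem in $BV$ \cite[Theorem~3.23]{AFP}, we use the following four facts on a function $u\in BV(\Omega)$.
\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*)]
\item\label{B1} \emph{Decomposition} \cite[Section 3.9]{AFP}. The measure $Du$ is the sum of the mutually singular measures $\nabla u\,\Ld$, $D^cu$ and $D^ju=Du\mrs J_u=[u]\nu_u\HA\mrs J_u$, and $D^su=D^cu+D^ju$. Here the jump set $J_u$ is countably $\HA$-rectifiable with normal $\nu_u$, and $[u]=u^+-u^-$ is the difference of the one-sided limits. The approximate limit $\bar u$ exists $(\Ld+|D^cu|)$-a.e.
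\item\label{B2} \emph{Chain rule} \cite[Theorem 3.96]{AFP}. If $\psi\in C^1(\R,\C)$ is Lipschitz, then $\psi(u)\in BV(\Omega,\C)$ and
\[
D(\psi(u))=\psi'(\bar u)(\nabla u\,\Ld+D^cu)+\big(\psi(u^+)-\psi(u^-)\big)\nu_u\HA\mrs J_u .
\]
\item\label{B3} \emph{Tangent planes} \cite[Theorems 2.83 and 3.78]{AFP}. For $\HA$-a.e.\ $y\in J_u$, the measures $A\mapsto\eps^{1-d}|D^ju|(y+\eps A)$ converge locally weakly$^*$ to $|[u](y)|\,\HA\mrs\nu_u(y)^\perp$ as $\eps\to0$.
\item\label{B4} \emph{Extension} \cite[Proposition 3.21]{AFP}. The function $u$ has an extension in $BV(\R^d)$ with $|Du|(\partial\Omega)=0$. A bound $|u|\le K$ can be preserved, because truncation does not increase the measure $|Du|$.
\end{enumerate}

\subsection*{The flat topology}
The flat norm of $\mu\in\Mam$ is the supremum of $|\int_\Omega\varphi\dd\mu|$ over all Lipschitz functions $\varphi$ with $\varphi=0$ on $\partial\Omega$ and $\norm{\nabla\varphi}_{L^\infty}\le1$. Flat convergence implies convergence in distributions. Moreover, for $u_\eps,u\in BV(\Omega)$,
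\begin{equation}\label{eq:flat}
u_\eps\to u\text{ in }L^1,\quad w_\eps\weakly w\text{ in }L^2
\quad\Longrightarrow\quad
(u_\eps,Du_\eps-w_\eps\Ld)\to(u,Du-w\Ld).
\end{equation}
Indeed, each such $\varphi$ is a uniform limit of functions in $C_c^\infty(\Omega)$ with the same gradient bound, so that $|\int\varphi\dd D(u_\eps-u)|\le\norm{u_\eps-u}_{L^1}$. By the Arzel\`a--Ascoli theorem these $\varphi$ form a compact subset of $L^2(\Omega)$, so that $\int\varphi\,(w_\eps-w)\dd x\to0$ uniformly in $\varphi$.

\subsection*{A reformulation of the energies}
For $|s|<1$ and $t>0$ we put
\[
k(s)\coloneqq\frac{\omega_{d-1}}{\omega_d}(1-s^2)^{\frac{d-1}2},
\qquad
m(t)\coloneqq\int_{-1}^1\min\Big\{k(s),\frac1t\Big\}\dd s .
\]
Thus $\omega_dk(s)$ is the $\HA$-measure of the section of a unit ball by a hyperplane at distance $|s|$ from its center. The function $m$ is continuous, $m\le1$, and $\theta(\pm t)=c_0\,t\,m(t)$.

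If $E_\eps(u,g\Ld)$ is finite and $w\coloneqq\nabla u-g$, then
\[
E_\eps(u,g\Ld)=\norm{w}_{L^2}^2+c_0N_\eps(g),\qquad
N_\eps(g)\coloneqq\int_\Omega\min\bigg\{\dashint_{B_\eps(x)\cap\Omega}|g|\dd y,\frac1\eps\bigg\}\dd x .
\]
The limit energy $E(u,\gamma)$ is finite if and only if
\begin{equation}\label{eq:domain}
u\in BV(\Omega),\qquad\norm u_{L^\infty}\le K,\qquad
\gamma=Du-w\Ld\ \text{ for some }w\in L^2(\Omega,\R^d).
\end{equation}
In this case \ref{B1} gives $\gamma\mrs J_u=D^ju$ and $\gamma\mrs(\Omega\setminus J_u)=g\Ld+D^cu$ with $g=\nabla u-w$. Hence
\begin{equation}\label{eq:E}
E(u,\gamma)=\norm w_{L^2}^2+c_0N(u,\gamma),\qquad
N(u,\gamma)\coloneqq|\gamma|(\Omega\setminus J_u)+\int_{J_u}m(|[u]|)\dd|\gamma| .
\end{equation}

\section{Compactness}\label{sec:compactness}

To a pair $(u_\eps,\gamma_\eps=g_\eps\Ld)$ with $E_\eps(u_\eps,\gamma_\eps)<\infty$ we associate the elastic strain and the saturated set,
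\[
w_\eps\coloneqq\nabla u_\eps-g_\eps,\qquad
S_\eps\coloneqq\bigg\{x\in\Omega\colon\dashint_{B_\eps(x)\cap\Omega}|g_\eps|\dd y>\frac1\eps\bigg\},
\]
as well as two positive measures on $\Omega$,
\[
\lambda_\eps\coloneqq(\rho_\eps*\chi_{\Omega\setminus S_\eps})\,|g_\eps|\,\Ld,\qquad
\sigma_\eps\coloneqq\frac1\eps\chi_{S_\eps}\Ld .
\]
Since $|B_\eps(x)\cap\Omega|\le\omega_d\eps^d$ and $\rho$ is even, Fubini's theorem gives
\begin{equation}\label{eq:split}
N_\eps(g_\eps)\ge\int_{\Omega\setminus S_\eps}\int_\Omega\rho_\eps(x-y)|g_\eps(y)|\dd y\dd x+\frac{|S_\eps|}\eps
=\lambda_\eps(\Omega)+\sigma_\eps(\Omega).
\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $\eta$ be a kernel. The function $a_\eps\coloneqq\eta_\eps*\chi_{\Omega\setminus S_\eps}$ is Lipschitz and satisfies
\begin{equation}\label{eq:a1}
0\le a_\eps\le1,\qquad a_\eps|g_\eps|\Ld\le\lambda_\eps,\qquad
\int_{\Omega_{\eps-}}\big|a_\eps-\norm\eta_{L^1}\big|\dd x\le\eps\,\sigma_\eps(\Omega).
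\end{equation}
Moreover, for every $\xi\in\Sm$ and every continuous $\varphi\colon\R^d\to[0,\infty)$,
\begin{equation}\label{eq:a2}
\int_{\Omega_{\eps-}}\varphi\,|\partial_\xi a_\eps|\dd x
\le|D_\xi\eta|(\R^d)\int_\Omega\,\sup_{B_\eps(y)}\varphi\,\dd\sigma_\eps(y).
\end{equation}
\end{lemma}

\begin{proof}
The convolution of a $BV$-function with a bounded function is Lipschitz. The first two claims in \eqref{eq:a1} follow from $0\le\eta\le\rho$. On $\Omega_{\eps-}$ we have $a_\eps=\norm\eta_{L^1}-\eta_\eps*\chi_{S_\eps}$. This gives the third claim, and also
\[
|\partial_\xi a_\eps(x)|\le\frac1\eps\int_{\overline B_1}\chi_{S_\eps}(x-\eps z)\dd|D_\xi\eta|(z)
\quad\text{for a.e.\ }x\in\Omega_{\eps-}.
\]
We multiply by $\varphi(x)$, integrate, and substitute $x=y+\eps z$ to obtain \eqref{eq:a2}.
\end{proof}

The next result is not needed for Theorem~\ref{thm:main}, but it follows at once.

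\begin{theorem}[Compactness, cf.\ {\cite[Theorem 4.2]{ABS26}}]\label{thm:compact}
If $E_\eps(u_\eps,\gamma_\eps)$ is bounded along a sequence $\eps\to0$, then a subsequence of $(u_\eps,\gamma_\eps)$ converges to a pair $(u,\gamma)$ satisfying \eqref{eq:domain}.
\end{theorem}

\begin{proof}
Take $\eta=\rho$. By \eqref{eq:split} and Lemma~\ref{lem:cutoff}, the $L^1(\Omega_{\eps-})$-norm of $a_\eps u_\eps-u_\eps$ tends to zero, and that of $\nabla(a_\eps u_\eps)=a_\eps w_\eps+a_\eps g_\eps+u_\eps\nabla a_\eps$ stays bounded. By compactness in $BV$, a subsequence of $u_\eps$ converges in $L^1_{\mathrm{loc}}(\Omega)$ to a function $u$ with $|Du|(\Omega)<\infty$. As $|u_\eps|\le K$, it converges in $L^1(\Omega)$, and $|u|\le K$. We extract a weak $L^2$-limit $w$ of $w_\eps$ and apply \eqref{eq:flat}.
\end{proof}

\begin{remark}
Let $1<q<\infty$ with $\frac1q>\frac12-\frac1d$. Along the above subsequence $u_\eps\to u$ in $L^q$, and $L^2$ embeds compactly into $W^{-1,q}$. Hence $\gamma_\eps=Du_\eps-w_\eps\Ld$ also converges in $W^{-1,q}$, as stated in \cite{ABS26}.
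\end{remark}

\section{Estimate from below of the $\Gamma$-lower limit}\label{sec:lower}

Let $(u_\eps,\gamma_\eps)\to(u,\gamma)$. In proving Theorem~\ref{thm:main}~\ref{main1} we may assume that the lower limit of the energies is finite. We pass to a sequence $\eps\to0$ along which the energies are finite and converge to it. In view of \eqref{eq:split}, a further subsequence satisfies
\[
u_\eps\to u\text{ a.e.},\qquad w_\eps\weakly w\text{ in }L^2(\Omega,\R^d),\qquad
\lambda_\eps\weakstar\lambda,\qquad\sigma_\eps\weakstar\sigma,
\]
with finite positive measures $\lambda$ and $\sigma$ on $\Omega$. The identity $Du_\eps=\gamma_\eps+w_\eps\Ld$ passes to the limit in distributions. Hence $Du=\gamma+w\Ld$ is a finite measure, and \eqref{eq:domain} holds. By \eqref{eq:split} and lower semicontinuity,
\begin{equation}\label{eq:lsc}
\lim_{\eps\to0}E_\eps(u_\eps,\gamma_\eps)\ge\norm w_{L^2}^2+c_0(\lambda+\sigma)(\Omega).
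\end{equation}
It remains to show that $(\lambda+\sigma)(\Omega)\ge N(u,\gamma)$.

For a Lipschitz function $\psi\in C^1(\R,\C)$ we define $\gamma^\psi\coloneqq D(\psi(u))-\psi'(u)\,w\Ld$. By \ref{B2},
\begin{equation}\label{eq:gammapsi}
\gamma^\psi=\psi'(\bar u)\,\gamma\mrs(\Omega\setminus J_u)+\big(\psi(u^+)-\psi(u^-)\big)\nu_u\HA\mrs J_u .
\end{equation}

\begin{proposition}\label{prop:key}
Let $\eta$ be a kernel, let $\xi\in\Sm$, and let $\psi\in C^1(\R,\C)$ be bounded with $|\psi'|\le1$. Then, as measures on $\Omega$,
\begin{equation}\label{eq:key}
\norm\eta_{L^1}\,|\gamma^\psi\cdot\xi|\le\lambda+\norm\psi_{L^\infty}\,|D_\xi\eta|(\R^d)\,\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Let $a_\eps$ be as in Lemma~\ref{lem:cutoff}. The product rule in $W^{1,1}$ and $\nabla u_\eps=w_\eps+g_\eps$ give
\[
\partial_\xi\big(a_\eps\psi(u_\eps)\big)-a_\eps\psi'(u_\eps)\,w_\eps\cdot\xi
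=a_\eps\psi'(u_\eps)\,g_\eps\cdot\xi+\psi(u_\eps)\,\partial_\xi a_\eps .
\]
We test this identity with $\varphi\in C_c^1(\Omega,\C)$ and abbreviate $M\coloneqq\norm\psi_{L^\infty}|D_\xi\eta|(\R^d)$. As soon as $\spt\varphi\subset\Omega_{\eps-}$, the estimates \eqref{eq:a1} and \eqref{eq:a2} yield
\[
\bigg|\int_\Omega a_\eps\big(\psi(u_\eps)\,\partial_\xi\varphi+\varphi\,\psi'(u_\eps)\,w_\eps\cdot\xi\big)\dd x\bigg|
\le\int_\Omega|\varphi|\dd\lambda_\eps+M\int_\Omega\big(|\varphi|+\eps\norm{\nabla\varphi}_{L^\infty}\big)\dd\sigma_\eps .
\]
On $\spt\varphi$, the functions $a_\eps$, $\psi(u_\eps)$ and $\psi'(u_\eps)$ are uniformly bounded and converge in measure to $\norm\eta_{L^1}$, $\psi(u)$ and $\psi'(u)$. Their products thus converge strongly in $L^2(\spt\varphi)$. Since $w_\eps\weakly w$ in $L^2$, we obtain in the limit
\[
\norm\eta_{L^1}\bigg|\int_\Omega\varphi\dd(\gamma^\psi\cdot\xi)\bigg|\le\int_\Omega|\varphi|\dd(\lambda+M\sigma).
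\]
As $\varphi$ is arbitrary, this proves \eqref{eq:key} on open sets, and hence on Borel sets by outer regularity.
\end{proof}

\subsection{Estimate from below of the surface term}

A jump of height $t$ can be captured by a function $\psi$ with $|\psi|\le t/2$. For such $\psi$, the following kernel makes the coefficient of $\sigma$ in \eqref{eq:key} at most one.

\begin{lemma}\label{lem:kernel}
For all $t>0$ and $\xi\in\Sm$ there is a kernel $\eta$ with $\norm\eta_{L^1}=m(t)$ and $|D_\xi\eta|(\R^d)\le2/t$.
\end{lemma}

\begin{proof}
If $d=1$, then $k\equiv\frac12$, and we take $\eta=\min\{\frac12,\frac1t\}\chi_{(-1,1)}$. If $d\ge2$, we may assume $\xi=e_1$ and write $z=(s,z')\in\R\times\R^{d-1}$. Define $r>0$ by $\omega_{d-1}r^{d-1}=\omega_d/t$, and let
\[
\eta\coloneqq\omega_d^{-1}\chi_Z,\qquad Z\coloneqq B_1\cap\{|z'|<r\}.
\]
The set $Z$ is bounded and convex, so $\eta$ is a kernel. Its section at height $s\in(-1,1)$ is a ball of radius $\min\{\sqrt{1-s^2},r\}$. Thus $\int\eta(s,z')\dd z'=\min\{k(s),1/t\}$, and $\norm\eta_{L^1}=m(t)$. The line $\R\times\{z'\}$ meets $Z$ in an interval, which is empty if $|z'|\ge r$. Thus $|D_\xi\eta|(\R^d)\le2\omega_{d-1}r^{d-1}/\omega_d=2/t$.
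\end{proof}

\begin{proposition}\label{prop:surface}
We have $(\lambda+\sigma)(J_u)\ge\int_{J_u}m(|[u]|)\dd|\gamma|$.
\end{proposition}

\begin{proof}
Let $h$ be the density of the absolutely continuous part of $\lambda+\sigma$ with respect to the $\sigma$-finite measure $\HA\mrs J_u$. Fix $b\in\R$, $t>0$ and $\xi\in\Sm$, and set
\[
T_{b,t}(s)\coloneqq\max\big\{-\tfrac t2,\min\{s-b,\tfrac t2\}\big\}.
\]
Every smooth mollification $\psi$ of $T_{b,t}$ satisfies $|\psi'|\le1$ and $|\psi|\le t/2$. With the kernel of Lemma~\ref{lem:kernel}, inequality \eqref{eq:key} therefore gives $m(t)|\gamma^\psi\cdot\xi|\le\lambda+\sigma$. We compare the densities on $J_u$ by means of \eqref{eq:gammapsi} and let $\psi$ tend to $T_{b,t}$ along a sequence. This shows
\[
h\ge m(t)\,\big|T_{b,t}(u^+)-T_{b,t}(u^-)\big|\,|\nu_u\cdot\xi|\qquad\HA\text{-a.e.\ on }J_u .
\]
Outside a single null set, this holds for a countable dense set of triples $(b,t,\xi)$, and then by continuity for all triples. At a point $y\in J_u$ outside this null set we choose
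\[
b=\tfrac12\big(u^+(y)+u^-(y)\big),\qquad t=|[u](y)|,\qquad\xi=\nu_u(y),
\]
and find $h(y)\ge m(t)\,t$. Since $|\gamma|\mrs J_u=|[u]|\,\HA\mrs J_u$, the claim follows by integration.
\end{proof}

\subsection{Estimate from below of the volume and Cantor terms}

Here we use functions $\psi$ of unit speed and small amplitude.

\begin{proposition}\label{prop:diffuse}
We have $\lambda(\Omega\setminus J_u)\ge|\gamma|(\Omega\setminus J_u)$.
\end{proposition}

\begin{proof}
Let $\tilde\gamma\coloneqq\gamma\mrs(\Omega\setminus J_u)$. We take $\eta=\rho$ and $\psi(s)=\frac1ne^{\mathrm{i}ns}$ with $n\in\N$. Since $|\psi'|\equiv1$, it follows from \eqref{eq:gammapsi} and \eqref{eq:key} that
\[
|\tilde\gamma\cdot\xi|\le|\gamma^\psi\cdot\xi|\le\lambda+\frac1n|D\rho|(\R^d)\,\sigma .
\]
Letting $n\to\infty$, we get $|\tilde\gamma\cdot\xi|\le\lambda$ for each $\xi\in\Sm$. Hence $\tilde\gamma=p\lambda$ for a vector field $p$ such that $|p\cdot\xi|\le1$ holds $\lambda$-a.e.\ for each $\xi$. Using a countable dense set of directions, we conclude that $|p|\le1$ holds $\lambda$-a.e., that is, $|\tilde\gamma|\le\lambda$.
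\end{proof}

\subsection{Conclusion and proof of Theorem~\ref{thm:main}~\ref{main1}}

Propositions~\ref{prop:surface} and~\ref{prop:diffuse} concern disjoint sets. Adding them gives $(\lambda+\sigma)(\Omega)\ge N(u,\gamma)$. By \eqref{eq:lsc} and \eqref{eq:E},
\[
\lim_{\eps\to0}E_\eps(u_\eps,\gamma_\eps)\ge\norm w_{L^2}^2+c_0N(u,\gamma)=E(u,\gamma),
\]
which is the assertion. \qed

\section{Estimate from above of the $\Gamma$-upper limit}\label{sec:upper}

If $E(u,\gamma)=\infty$, the constant sequence proves Theorem~\ref{thm:main}~\ref{main2}. So let $u$, $\gamma$ and $w$ be as in \eqref{eq:domain}. We extend $u$ to $\R^d$ by \ref{B4}, keeping $|u|\le K$, and we extend $w$ by zero. Then $\gamma=Du-w\Ld$ is defined on $\R^d$, and $\mu\coloneqq|\gamma|$ is a finite measure with $\mu(\partial\Omega)=0$. The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
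Let $u_\eps$ and $g_\eps$ be the restrictions to $\Omega$ of $\rho_{\eps^2}*u$ and $\rho_{\eps^2}*\gamma$. Then $(u_\eps,g_\eps\Ld)\to(u,\gamma)$ on $\Omega$, and
\[
\limsup_{\eps\to0}E_\eps(u_\eps,g_\eps\Ld)\le E(u,\gamma).
\]
\end{proposition}

\begin{proof}
We have $u_\eps\in W^{1,1}(\Omega)$, $|u_\eps|\le K$ and $u_\eps\to u$ in $L^1(\Omega)$. Moreover, $\nabla u_\eps-g_\eps=\rho_{\eps^2}*w\to w$ strongly in $L^2(\Omega,\R^d)$. By \eqref{eq:flat} and \eqref{eq:E}, we only have to show that $\limsup_{\eps\to0}N_\eps(g_\eps)\le N(u,\gamma)$.

\emph{Step 1: Reduction to an integral with respect to $\mu$.}
Let $\eps\le1$ and $r\coloneqq\eps+\eps^2$. From $|g_\eps|\le\rho_{\eps^2}*\mu$ we get $\int_{B_\eps(x)\cap\Omega}|g_\eps|\dd y\le\mu(B_r(x))$. Hence
\begin{equation}\label{eq:fubini}
N_\eps(g_\eps)\le\int_\Omega\min\bigg\{\frac{\mu(B_r(x))}{|B_\eps(x)\cap\Omega|},\frac1\eps\bigg\}\dd x
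=\int_{\R^d}q_\eps\dd\mu,
\end{equation}
where, with the convention $1/0=\infty$,
\[
q_\eps(y)\coloneqq\int_{B_r(y)\cap\Omega}\min\bigg\{\frac1{|B_\eps(x)\cap\Omega|},\frac1{\eps\,\mu(B_r(x))}\bigg\}\dd x .
\]
For the equality in \eqref{eq:fubini} we took the factor $\mu(B_r(x))=\int\chi_{B_r(y)}(x)\dd\mu(y)$ out of the minimum and used Fubini's theorem. As $\partial\Omega$ is Lipschitz, there is $\kappa>0$ with $|B_\eps(x)\cap\Omega|\ge\kappa\eps^d$ for all $x\in\Omega$ and $\eps\le1$. Thus $0\le q_\eps\le2^d\omega_d/\kappa$ on $\R^d$.

\emph{Step 2: Pointwise bounds.}
If $y\notin\overline\Omega$, then $q_\eps(y)=0$ for small $\eps$. If $y\in\Omega$ and $\eps$ is so small that $B_{3\eps}(y)\subset\Omega$, the substitution $x=y+\eps z$ gives
\begin{equation}\label{eq:q}
q_\eps(y)=\int_{B_{1+\eps}}\min\bigg\{\frac1{\omega_d},\frac{\eps^{d-1}}{\mu(B_r(y+\eps z))}\bigg\}\dd z .
\end{equation}
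In particular, $\limsup_{\eps\to0}q_\eps\le1$ everywhere in $\Omega$.

Now let $y\in J_u$ be a point at which \ref{B3} holds. Since $\mu\mrs J_u=|D^ju|$, this is the case for $\mu$-a.e.\ $y\in J_u$. Put $t\coloneqq|[u](y)|$ and $\nu\coloneqq\nu_u(y)$. The ball $B_r(y+\eps z)$ contains $y+\eps B_1(z)$, and the measure of an open set is lower semicontinuous under weak$^*$ convergence. Therefore
\[
\liminf_{\eps\to0}\frac{\mu(B_r(y+\eps z))}{\eps^{d-1}}\ge t\,\HA\big(B_1(z)\cap\nu^\perp\big)=t\,\omega_d\,k(z\cdot\nu)
\quad\text{for all }z\in B_1 .
\]
The integrand in \eqref{eq:q} is at most $1/\omega_d$, and $|B_{1+\eps}\setminus B_1|\to0$. Fatou's lemma and integration over the sections $\{z\cdot\nu=s\}$ thus give
\[
\limsup_{\eps\to0}q_\eps(y)\le\frac1{\omega_d}\int_{B_1}\min\Big\{1,\frac1{t\,k(z\cdot\nu)}\Big\}\dd z
=\int_{-1}^1\min\Big\{k(s),\frac1t\Big\}\dd s=m(t).
\]

\emph{Step 3: Conclusion.}
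The functions $q_\eps$ are uniformly bounded, $\mu$ is finite, and $\mu(\partial\Omega)=0$. Applying Fatou's lemma in \eqref{eq:fubini}, along an arbitrary sequence $\eps\to0$, we obtain from Step~2
\[
\limsup_{\eps\to0}N_\eps(g_\eps)\le\mu(\Omega\setminus J_u)+\int_{J_u}m(|[u]|)\dd\mu=N(u,\gamma).\qedhere
\]
\end{proof}

\section{$\Gamma$-convergence for the minimal energies}\label{sec:minimal}

The corollary follows by the usual argument, as in \cite[Section~8]{ABS26}.

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Let $u_\eps\to u$ in $L^1(\Omega)$ with $L\coloneqq\liminf_{\eps\to0}\tilde E_\eps(u_\eps)<\infty$. Along a sequence $\eps\to0$ there are $\gamma_\eps$ with $E_\eps(u_\eps,\gamma_\eps)\to L$. By Theorem~\ref{thm:compact}, a subsequence of $\gamma_\eps$ has a flat limit $\gamma$. Theorem~\ref{thm:main}~\ref{main1}, whose proof applies to any sequence $\eps\to0$, gives $L\ge E(u,\gamma)\ge\tilde E(u)$.

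Conversely, let $\tilde E(u)<\infty$. The integrand $|\nabla u-g|^2+c_0|g|$ is minimized pointwise by $g^*=(|\nabla u|-\frac{c_0}2)^+\nabla u/|\nabla u|$, read as $0$ where $\nabla u=0$. Since $|\nabla u-g^*|\le c_0/2$, this choice is admissible, and $\tilde E(u)=E(u,D^su+g^*\Ld)$. A recovery sequence $(u_\eps,\gamma_\eps)$ for this pair satisfies $\limsup_{\eps\to0}\tilde E_\eps(u_\eps)\le\limsup_{\eps\to0}E_\eps(u_\eps,\gamma_\eps)\le\tilde E(u)$.
\end{proof}

\end{document}
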